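\documentclass[12pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\finish}{\hfill$\blacksquare$}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\XX}{\boldsymbol{X}}
\newcommand{\YY}{\boldsymbol{Y}}
\newcommand{\WW}{\boldsymbol{W}}
\newcommand{\TT}{\boldsymbol{T}}
\newcommand{\uI}{\underline{I}}
\newcommand{\op}{\overline{p}}
\newcommand{\oV}{\overline{V}}
\allowdisplaybreaks

\title{Channel Coding for Arbitrary Finite-State Channels\\
Using Linear-Time Encoders and Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

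\begin{document}
\maketitle

\begin{abstract}
Codes with linear-time encoders and decoders are constructed for all
finite-state channels. The transition law may change arbitrarily with time,
the input may drive the state, and neither indecomposability nor ergodicity
is assumed. Any code of length $n$ for such a channel can be replaced by one
of these codes, which use tables of size $n^{1+o(1)}$, with an arbitrarily
small loss of rate and a vanishing increase of the error probability. Hence
the Verd\'u--Han capacity and every $\e$-capacity are achieved efficiently.
The proof combines a method of types for short segments with a stability
property of Markov chains that comes from the coin problem. It also
determines how much memory the input needs. Independent blocks of length
$\omega(\log\log n)$ always attain the capacity, whereas blocks of length
$o(\log\log n)$ can give rate zero on a channel of capacity at least $1/2$.
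For a fixed number of states, a nearly optimal code can be found in time
polynomial in $n$, although the limiting capacity is known to be uncomputable.
\end{abstract}

\section{Introduction}

This paper asks when the general capacity formula of Verd\'u and
Han~\cite{VH94} can be attained by an efficient code. Muramatsu~\cite{M13}
attained it for every channel with a finite input alphabet, including Markov
and non-stationary channels, by combining hash functions with a constrained
random number generator. His practical algorithm, however, assumes a
memoryless channel, and it rests on sum-product approximations whose accuracy
is not proved. We give efficient codes for the whole class of finite-state
channels, with no assumption on the way the state evolves.

Efficient codes are known for regular members of this class.
Concatenation~\cite{F66} applies when an inner code works from every state,
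which leads to the lower capacity of Gallager~\cite{G68}. Multistage decoding
attains the information rate of intersymbol interference
channels~\cite{SPS07}. Polar codes have been extended to stationary mixing
processes~\cite{ST19,ShT18}, to hidden Markov noise with a bounded mixing
time~\cite{GNS19}, and to non-stationary memoryless channels~\cite{AT16}.
Reed--Muller codes have recently been shown to attain the symmetric capacity
in a finite-state setting~\cite{PKCR26}. The codes of~\cite{GS16} correct a
given fraction of errors caused by any space-bounded channel, but they do not
aim at the capacity of an individual channel. To our knowledge, no efficient
codes were known for finite-state channels in general.

The obstacle is that a general finite-state channel need not forget its
input. It can run statistical tests on the input and move to a useless state
for ever when a test fails. One bad segment then destroys the rest of the
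block, so the segments cannot be designed separately. An optimal code may
pass the tests by using dependence over the whole block, and it is not clear
that this dependence has a short description.

Our first contribution is to show that it has one. Every code contains a
large subcode whose words agree, segment by segment, in a suitable
\emph{type}. The words of this subcode can be replaced by words whose
segments are drawn independently from the same types. Segments of length
slightly above $\log\log n$ suffice, because a machine with few states cannot
detect relative changes of size $1/\mathrm{polylog}\,n$ in its own transition
probabilities. An example shows that the order $\log\log n$ cannot be reduced.

Our second contribution is a code built on these types. It is encoded and
decoded in $O(n)$ operations, and it matches the best code of the same length
up to $\delta n$ bits and $o(1)$ in error probability. When the number of
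states is fixed, dynamic programming finds a nearly optimal code in
polynomial time. In contrast, no algorithm approximates the limiting capacity
of time-invariant finite-state channels~\cite{EP18}.

Several tools are borrowed. The stability property adapts the solution of the
coin problem by Brody and Verbin~\cite{BV10} and Steinberger~\cite{S13}; see
also~\cite{CHRT18}. Our example uses the tribes construction~\cite{BL85},
which is the standard way to amplify a small bias in that problem. The
partition into types follows the image-size method of Csisz\'ar and
K\"orner~\cite[Chapter~15]{CK11}. Paying $\log S$ bits per segment for the
unknown state goes back to~\cite{G68}, and the code is a randomly interleaved
concatenation in the manner of~\cite{F66,GS16}. The results are of first
order in the rate, their constants are large, and the lossy source coding
problem of~\cite{M13} is not treated.

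Section~\ref{sec:problem} states the problem and the capacity formula.
Section~\ref{sec:types} introduces the stability property and the types.
The code is constructed in Section~\ref{sec:code}, and
Section~\ref{sec:design} gives the algorithm that finds it. The proofs are
collected in Section~\ref{sec:proofs}, apart from that of
Lemma~\ref{lem:variation}, which is in the Appendix.

\section{Formal Description of the Problem and Formulas for Channel Capacity}
\label{sec:problem}

Logarithms are to base $2$. The input alphabet $\X$ and the output alphabet
$\Y$ are fixed finite sets, and $q\equiv|\X|\geq2$.

\subsection{Finite-State Channels}

\begin{df}
A general channel $\WW=\{\mu_{Y^n|X^n}\}_{n=1}^\infty$ is
\emph{finite-state} if for each $n$ there are a set $\cS$ of $S=S_n$ states,
a state $s_0\in\cS$, and conditional distributions $W_{n,t}(y,s'|x,s)$ with
\[
 \mu_{Y^n|X^n}(\yy|\xx)=\sum_{s_1,\dots,s_n}\ \prod_{t=1}^n
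 W_{n,t}(y_t,s_t|x_t,s_{t-1}).
\]
\end{df}

The kernels may depend on $n$ and $t$ in any way. Neither terminal observes
the state. A random initial state, and therefore a finite mixture of
channels, is covered by letting the first kernel ignore $s_0$.

Let $M^*(n,\e)$ be the largest number of messages in a code of length $n$
whose average error probability is at most $\e$. For $0\leq\e<1$, the
$\e$-capacity $C_\e(\WW)$ is the supremum of the lower limits of the rates of
code sequences whose error probabilities have upper limit at most $\e$. The
capacity $C(\WW)\equiv C_0(\WW)$ satisfies~\cite{VH94}
\begin{equation}
 C(\WW)=\sup_{\XX}\uI(\XX;\YY). \label{eq:vh}
\end{equation}
Here $\XX=\{X^n\}_{n=1}^\infty$ ranges over all general sources, and
$\uI(\XX;\YY)$ is the lower limit in probability of
$\frac1n\log[\mu_{Y^n|X^n}(Y^n|X^n)/\mu_{Y^n}(Y^n)]$.

Except in Theorem~\ref{thm:blocks}(b), we fix a sequence of integers
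$\ell=\ell_n$ such that
\begin{equation}
 \ell\leq\log n,\qquad \lim_{n\to\infty}\frac{\ell}{S^3\log\log n}=\infty.
 \label{eq:ell}
\end{equation}
For bounded $S$, every $\ell=\omega(\log\log n)$ with $\ell\leq\log n$
qualifies. The number of states may also grow, provided that
$S^3\log\log n=o(\log n)$. The terms $o(\cdot)$ and $O(\cdot)$ depend only on
the alphabets, on $\{\ell_n\}$ and $\{S_n\}$, and on the slack $\delta$ where
one is present. In particular, they are uniform in the kernels.

Running times refer to a random access machine with words of $O(\log n)$
bits. A code may use read-only tables, whose size we always state.

\subsection{Capacity with Independent Blocks}

\begin{df}
A general source $\XX$ is an \emph{$\ell$-block source} if each $X^n$ splits
into independent blocks of consecutive symbols, each shorter than $2\ell_n$.
\end{df}

The two parts of the following theorem are proved in
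Sections~\ref{sec:proof-a} and~\ref{sec:proof-b}.

\begin{thm}\label{thm:blocks}
(a) For every finite-state channel and every $\ell$ satisfying
(\ref{eq:ell}), the supremum in (\ref{eq:vh}) may be restricted to
$\ell$-block sources.

(b) There is a binary finite-state channel with $163$ states and
$C(\WW)\geq1/2$ on which $\uI(\XX;\YY)=0$ for every $\ell$-block source with
$\ell=o(\log\log n)$.
\end{thm}

\begin{rem}
Part (b) shows that random coding with independent blocks of any constant
length can fail completely. The usual reduction to a memoryless channel over
a fixed larger alphabet is therefore not available.
\end{rem}

\section{Stability Property and Types}
\label{sec:types}

\subsection{Stability of Markov Chains}

Consider a Markov chain $Z_0,\dots,Z_N$ on $w$ states, with a fixed initial
state and transition matrices $P_1,\dots,P_N$. For a function $f$ from the
states to $[0,1]$, put $v_N\equiv f$ and
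$v_{t-1}(s)\equiv\sum_{s'}P_t(s,s')v_t(s')$. Then $v_t(Z_t)$ is a bounded
martingale. The total variation of a general bounded martingale can be of
order $\sqrt N$, but a small number of states makes it polylogarithmic.

The next lemma extends the bound of~\cite{BV10,S13} from fair coins to
arbitrary transition matrices. The Appendix gives a complete proof.

\begin{lem}\label{lem:variation}
If $N\leq n$ and $n\geq4$, then
\[
 \sum_{t=1}^N E\,|v_t(Z_t)-v_{t-1}(Z_{t-1})|\leq(6\log n)^w .
\]
\end{lem}

It implies the following \emph{stability property}, which is proved in
Section~\ref{sec:proof-stable}.

\begin{lem}\label{lem:stable}
Let $N\leq n$ and $n\geq4$. Let $Z$ and $Z'$ be chains on $w$ states with the
same initial state, whose transition matrices satisfy
\[
 |P_t(s,s')-P'_t(s,s')|\leq\eta\min\{P_t(s,s'),P'_t(s,s')\}+n^{-2}
\]
for all $t,s,s'$. Then $|Ef(Z_N)-Ef(Z'_N)|\leq\eta(6\log n)^w+w/n$ for every
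$f$ with values in $[0,1]$.
\end{lem}

\subsection{Types of Segments}

Divide the $n$ positions into $L\equiv\lfloor n/\ell\rfloor$ consecutive
\emph{segments}, with lengths $\ell_{(i)}\in[\ell,2\ell)$. We write $\xx_i$
and $\yy_i$ for the input and output of segment $i$, and we put
$b\equiv2\ell\log q$.

For a pair of states $a=(s,s')$, let $p_i(a|\xx_i)$ be the probability that
segment $i$ ends in $s'$ when it starts in $s$ with input $\xx_i$. Let
$V_{i,a}(\yy_i|\xx_i)$ be the distribution of the output given this
transition; if $p_i(a|\xx_i)=0$, take it to be uniform. The states at the
ends of the segments form the \emph{path}
$\sigma=(\sigma_0,\dots,\sigma_L)$, where $\sigma_0=s_0$. With
$a_i\equiv(\sigma_{i-1},\sigma_i)$, the law of the path and the output given
the input $\xx$ is
\begin{equation}
 P_{\xx}(\sigma,\yy)=\prod_{i=1}^L p_i(a_i|\xx_i)\,V_{i,a_i}(\yy_i|\xx_i).
 \label{eq:factor}
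\end{equation}

Define
\begin{equation}
 B\equiv\left\lceil\sqrt{\frac{\ell}{S^3\log\log n}}\,\right\rceil,\qquad
 w\equiv S(B+1),\qquad \eta\equiv\lceil6\log n\rceil^{-(w+1)}.
 \label{eq:par}
\end{equation}
Then $B\to\infty$ and $w=O(\log n)$. Split $[0,1]$ into $[0,n^{-2})$ and the
intervals $[n^{-2}(1+\eta)^j,n^{-2}(1+\eta)^{j+1})$ for $j\geq0$. Two inputs
of segment $i$ are \emph{similar} if, for every $a$, their values of
$p_i(a|\cdot)$ lie in the same interval. For a nonempty set $T$ of inputs of
segment $i$, let $I_{i,a}(T)$ be the mutual information of $V_{i,a}$ with the
uniform input on $T$.

The following lemma is proved in Section~\ref{sec:proof-types}.

\begin{lem}\label{lem:types}
There is $\gamma=O(\ell/B)$ such that, for each $i$, the set $\X^{\ell_{(i)}}$
has a partition $\T_i$ with these properties.
\begin{enumerate}
\item $\log|\T_i|\leq\gamma$.
\item Any two members of a cell $T\in\T_i$ are similar.
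\item For each $T\in\T_i$ and each $a$, there is an output distribution
$Q_{i,a,T}$ such that every $\xx_i\in T$ satisfies
\[
 V_{i,a}(\cdot|\xx_i)\leq2^bQ_{i,a,T}(\cdot),\qquad
 D\bigl(V_{i,a}(\cdot|\xx_i)\,\big\|\,Q_{i,a,T}\bigr)\leq I_{i,a}(T)+\gamma.
\]
\end{enumerate}
\end{lem}

We call the cells \emph{types}. The type of $\xx\in\X^n$ is the sequence
$\TT=(T_1,\dots,T_L)$ with $\xx_i\in T_i$. Let $P_{\TT}$ be the joint law of
the input, path and output when the input segments are independent and
uniform on $T_1,\dots,T_L$. Let $\op_i(a)$ and $\oV_{i,a}(\cdot)$ be the
averages of $p_i(a|\xx_i)$ and $V_{i,a}(\cdot|\xx_i)$ over $\xx_i\in T_i$.
Under $P_{\TT}$, the path is a Markov chain with transition probabilities
$\op_i$. The \emph{information of a path} is
\[
 F_{\TT}(\sigma)\equiv\sum_{i=1}^L I_{i,a_i}(T_i)\ \in[0,n\log q].
\]

The law of the whole path under $P_{\xx}$ can be far from its law under
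$P_{\TT}$, even when $\xx$ has type $\TT$. The next lemma, proved in
Section~\ref{sec:proof-counter}, says that $F_{\TT}$ does not notice the
difference.

\begin{lem}\label{lem:transfer}
For every $\xx$ of type $\TT$ and every real $\lambda$,
\[
 P_{\xx}(F_{\TT}\geq\lambda)\leq
 P_{\TT}\bigl(F_{\TT}\geq\lambda-2nB^{-1/4}\bigr)+o(1).
\]
\end{lem}

This leads to a converse for arbitrary codes, whose proof is in
Section~\ref{sec:proof-converse}.

\begin{thm}\label{thm:converse}
There is a sequence $\delta_n\to0$, independent of the kernels, with the
following property. If a code of length $n$ has $M$ messages and average
error probability at most $\e$, then some type $\TT$ satisfies
\[
 P_{\TT}(F_{\TT}<\log M-n\delta_n)\leq\e+\delta_n .
\]
\end{thm}

\section{Construction of Channel Code}
\label{sec:code}

Fix $0<\delta<1$, a rate $R$ with $\delta<R\leq\log q$, and a type $\TT$.

We use the following known fact~\cite{Sp96,GI05}.\footnote{If such codes are
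given only for lengths with bounded ratios, place a bounded number of them
side by side and leave a small fraction of the positions unused.} For every
$\kappa>0$ there is $\beta>0$ such that, for all large $N$, there is a binary
code of length $N$ and rate at least $1-\kappa$ that corrects any $2\beta N$
errors. It can be constructed in polynomial time, and it is encoded and
decoded in $O(N)$ operations. Take $\kappa\equiv\delta/(4\log q)$ and define
\begin{equation}
 g\equiv\left\lceil\frac{800(\log q)^2}{\beta\delta^2}\right\rceil,\quad
 J\equiv\left\lfloor\frac Lg\right\rfloor,\quad
 k\equiv\left\lfloor g\ell\Bigl(R-\frac\delta2\Bigr)\right\rfloor,\quad
 k'\equiv k+\left\lceil\frac{g\ell\delta}4\right\rceil .
 \label{eq:code}
\end{equation}
The code of length $Jk$ given by this fact is our outer code.

Choose $J$ disjoint \emph{groups} of $g$ segments uniformly at random. For
each group $G$ and each $u\in\{0,1\}^k$, draw an inner word
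$(\xx_i(u))_{i\in G}$. All the $\xx_i(u)$ are independent, and $\xx_i(u)$ is
uniform on $T_i$. A segment $i$ that belongs to no group receives one uniform
word from $T_i$. These choices are made once and are known to both terminals.

The encoder applies the outer code, cuts the result into $J$ strings of $k$
bits, and sends the corresponding inner word in each group.

In each group $G$, the decoder \emph{accepts} $u$ if there are pairs
$a_i\in\cS^2$, $i\in G$, such that
\begin{equation}
 \prod_{i\in G}V_{i,a_i}(\yy_i|\xx_i(u))>2^{k'}\prod_{i\in G}\oV_{i,a_i}(\yy_i).
 \label{eq:test}
\end{equation}
It takes the accepted string if there is exactly one, and the zero string
otherwise. It then applies the outer decoder to the $J$ strings.

The inner encoder and decoder of a group have arguments of $O(\ell)$ bits, so
we store them as tables. The following theorem is proved in
Section~\ref{sec:proof-direct}.

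\begin{thm}\label{thm:direct}
For all large $n$, the code has rate at least $R-\delta$. Its error
probability, averaged over the random choices, is at most
\[
 P_{\TT}(F_{\TT}<nR)+o(1).
\]
Encoding and decoding take $O(n)$ operations and use tables of
$n2^{O(\ell)}$ bits.
\end{thm}

Theorems~\ref{thm:converse} and~\ref{thm:direct} give the main result, as
shown in Section~\ref{sec:proof-main}.

\begin{cor}\label{cor:main}
Let $\WW$ be a finite-state channel, let $\ell$ satisfy (\ref{eq:ell}), and
let $\delta>0$ and $\sup_n\e_n<1$. For all large $n$ there is a deterministic
code with
\[
 \text{rate}\geq\frac1n\log M^*(n,\e_n)-\delta,\qquad
 \text{error probability}\leq\e_n+o(1),
\]
which is encoded and decoded in $O(n)$ operations with tables of
$n2^{O(\ell)}$ bits. In particular, such codes achieve $C(\WW)$ and
$C_\e(\WW)$ for every $\e<1$.
\end{cor}

\begin{rem}
The tables have size $n^{1+o(1)}$ whenever $\ell=o(\log n)$. For bounded $S$,
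they can be made smaller than $n(\log n)^{h(n)}$ for any given
$h(n)\to\infty$.
\end{rem}

\begin{rem}
As in~\cite{M13}, the input is drawn at random subject to a prescribed value
of a function. Here the function is the type, which records the effect of a
segment on the state of the channel. The constraint is local to a segment, so
the draw is exact and can be made when the tables are built.
\end{rem}

\section{Code Design by Using Dynamic Programming}
\label{sec:design}

Corollary~\ref{cor:main} leaves open how to find a good type among the
exponentially many. For this purpose we attach a counter to the path. The
same counter is used in the proof of Lemma~\ref{lem:transfer}.

Fix a type $\TT$ and a positive integer $A$ with $2A\ell\leq n$. The counter
starts at $0$. In segment $i$ it is increased by one with probability
$A\,I_{i,a_i}(T_i)/(n\log q)$, independently given the path, and it stops
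when it reaches $A$. For a real $\lambda$ and $\alpha>0$, we say that it
\emph{accepts at level $\lambda$} if its final value is at least
$A(\lambda-\alpha n)/(n\log q)$.

Given $\sigma$, the count without the cap has mean
$AF_{\TT}(\sigma)/(n\log q)\leq A$ and variance at most $A$. The cap does not
affect acceptance when $\lambda\leq n\log q$, and it never helps. By
Chebyshev's inequality, the conditional probability $\phi_\lambda(\sigma)$ of
acceptance satisfies
\begin{equation}
 \chi(F_{\TT}\geq\lambda)-\frac{(\log q)^2}{\alpha^2A}
 \leq\phi_\lambda(\sigma)\leq
 \chi(F_{\TT}\geq\lambda-2\alpha n)+\frac{(\log q)^2}{\alpha^2A},
 \label{eq:counter}
\end{equation}
where $\chi$ is the indicator. Under $P_{\xx}$ and under $P_{\TT}$, the state
and the counter together form a Markov chain on $S(A+1)$ states. Under
$P_{\TT}$, its $i$-th transition matrix depends on $\TT$ only through $T_i$.

Now fix $S$ and a rational $\delta\in(0,1)$. The input of the algorithm
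consists of $n$, rational kernels $W_{n,1},\dots,W_{n,n}$, the initial state,
and a rational $\e\in[0,1-\delta]$.

\medskip
\noindent{\bf Code Design Algorithm:}
\begin{enumerate}
\item[\textsf{Step 1}] Put $\ell=\lceil(\log\log n)^2\rceil$,
$\alpha=\delta/5$ and $A=\lceil(\log q)^2/\alpha^3\rceil$. Compute the
partitions $\T_i$. For each $T\in\T_i$, compute the transition matrix of the
state and the counter, taking the increment probabilities to within $n^{-2}$.
\item[\textsf{Step 2}] Let $\D_0$ contain only the point mass at $(s_0,0)$.
For $i=1,\dots,L$, form $\D_i$ by multiplying each vector of $\D_{i-1}$ by the
matrix of each $T\in\T_i$ and rounding the entries down to multiples of
$n^{-2}$. With each distinct vector, keep one sequence of types that produces it.
\item[\textsf{Step 3}] Find the largest multiple $\lambda$ of $\alpha n$ in
$[0,n\log q]$ for which some vector of $\D_L$ gives mass at least
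$1-\e-2\alpha$ to acceptance at level $\lambda$. Let $\TT$ be the sequence
kept with that vector.
\item[\textsf{Step 4}] Put $R=\lambda/n-2\alpha$. If $R\leq\alpha$, output a
code with one message. Otherwise draw the code of Section~\ref{sec:code} for
$\TT$ and $R$, with $\alpha$ in place of $\delta$.
\end{enumerate}
\medskip

The following theorem is proved in Section~\ref{sec:proof-design}.

\begin{thm}\label{thm:design}
For fixed $S$ and $\delta$, the algorithm runs in polynomial time. For all
large $n$, it outputs a code of rate at least
$\frac1n\log M^*(n,\e)-\delta$ whose error probability, averaged over
\textsf{Step 4}, is at most $\e+\delta$.
\end{thm}

The rate is fixed before \textsf{Step 4}. Hence \textsf{Steps 1--3}
deterministically compute a number between $\frac1n\log M^*(n,\e)-\delta$ and
$\frac1n\log M^*(n,\e+\delta)$.

\begin{rem}
Unless $\mathrm P=\mathrm{NP}$, this cannot be done in polynomial time when
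$S$ is part of the input. Given a 3-CNF formula with $m$ clauses, let
$n=m^3$. The channel repeats the following test $10m$ times: it picks a clause
at random, reads an assignment of at most $3m$ bits, and enters a trap if the
clause is violated. It copies its input until it is trapped and outputs zeros
afterwards. This takes $O(m)$ states. For a satisfiable formula,
$\log M^*(n,1/4)\geq n-30m^2$. For an unsatisfiable one, the channel survives
with probability at most $e^{-10}$, so $\log M^*(n,1/2)\leq30m^2+2$.
\end{rem}

\section{Proofs of Theorems}
\label{sec:proofs}

We use one elementary bound several times. Let $V$ and $Q$ be distributions
with $V\leq2^bQ$, and let $\iota\equiv\log[V(Y)/Q(Y)]$ with $Y\sim V$. Then
$\iota\leq b$ and $P(\iota\leq-t)\leq2^{-t}$. Since $b\geq2$,
\begin{equation}
 E\iota^2\leq b^2+\int_0^\infty2t\,2^{-t}\,dt\leq3b^2 .
 \label{eq:moment}
\end{equation}

\subsection{Proof of Lemma~\ref{lem:stable}}
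\label{sec:proof-stable}

For $\theta\in[0,1]$, let $Z^\theta$ be the chain with matrices
$P^\theta_t\equiv(1-\theta)P_t+\theta P'_t$, and let $v^\theta_t$ be its
functions $v_t$. Each row of $P'_t-P_t$ sums to zero, so
\[
 \frac d{d\theta}Ef(Z^\theta_N)=\sum_{t,s,s'}P(Z^\theta_{t-1}=s)\,
 [P'_t-P_t](s,s')\,\bigl[v^\theta_t(s')-v^\theta_{t-1}(s)\bigr].
\]
By assumption, $|P'_t-P_t|\leq\eta P^\theta_t+n^{-2}$ entrywise.
Lemma~\ref{lem:variation}, applied to $Z^\theta$, bounds the absolute value of
the derivative by $\eta(6\log n)^w+Nwn^{-2}$. Integrating over $\theta$ gives
the lemma. \finish

\subsection{Proof of Lemma~\ref{lem:types}}
\label{sec:proof-types}

We drop the index $i$. At most $2+4\eta^{-1}\ln n$ of the intervals meet
$[0,1]$. By (\ref{eq:par}), the logarithm of the number of similarity classes
is therefore
\[
 O(S^2w\log\log n)=O(S^3B\log\log n)=O(\ell/B).
\]

We split each class by removing cells one at a time. Let $U$ be the part that
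remains, and let $Q_a$ be the average of $V_a(\cdot|\xx)$ over $\xx\in U$.
Since $|U|\leq2^b$, every $\xx\in U$ has $V_a(\cdot|\xx)\leq2^bQ_a$, and so
\[
 d_a(\xx)\equiv D\bigl(V_a(\cdot|\xx)\,\|\,Q_a\bigr)\in[0,b].
\]
For each $a$, choose an integer in $[0,\lceil b\rceil]$ within distance $1$ of
$d_a(\xx)$, and label $\xx$ by the vector of these integers. There are at most
$H\equiv(\lceil b\rceil+1)^{S^2}$ labels. Let $T$ be the set of words with the
most frequent label, so that $|T|\geq|U|/H$. Make $T$ a cell, put
$Q_{a,T}\equiv Q_a$, and remove $T$ from $U$.

The average $\oV_a$ of $V_a(\cdot|\xx)$ over $T$ satisfies $\oV_a\leq HQ_a$.
Thus, for every $\xx\in T$,
\[
 d_a(\xx)\leq2+\frac1{|T|}\sum_{\xx'\in T}d_a(\xx')
 =2+I_a(T)+D(\oV_a\|Q_a)\leq I_a(T)+2+\log H .
\]
Each removal multiplies $|U|$ by at most $1-1/H$, so a class yields at most
$H(b+2)$ cells. Finally, $\log[H(b+2)]=O(S^2\log\log n)=O(\ell/B)$. All three
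properties follow. \finish

\subsection{Proof of Lemma~\ref{lem:transfer}}
\label{sec:proof-counter}

Use the counter of Section~\ref{sec:design} with $A=B$ and
$\alpha=B^{-1/4}$. The state and the counter form a chain on $w$ states, both
under $P_{\xx}$ and under $P_{\TT}$.

The members of $T_i$ are similar, so $p_i(a|\xx_i)$ and its average
$\op_i(a)$ lie in the same interval. Hence
\[
 |p_i(a|\xx_i)-\op_i(a)|\leq\eta\min\{p_i(a|\xx_i),\op_i(a)\}+n^{-2}.
\]
The transition probabilities of the two chains are these numbers multiplied
by common factors in $[0,1]$. Lemma~\ref{lem:stable} therefore applies, and
the two probabilities of acceptance at level $\lambda$ differ by at most
$1/(6\log n)+w/n$. Using the left inequality of (\ref{eq:counter}) under
$P_{\xx}$ and the right one under $P_{\TT}$, we obtain
\[
 P_{\xx}(F_{\TT}\geq\lambda)\leq P_{\TT}(F_{\TT}\geq\lambda-2\alpha n)
 +\frac{2(\log q)^2}{\sqrt B}+\frac1{6\log n}+\frac wn .
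\]
The last three terms tend to zero. \finish

\subsection{Proof of Theorem~\ref{thm:converse}}
\label{sec:proof-converse}

We may assume that the encoder and the decoder are deterministic, since
fixing their randomness suitably does not increase the average error
probability. There are at most $2^{L\gamma}$ types. Discard every message
whose codeword has a type shared by fewer than $M2^{-L\gamma}/n$ messages.
This discards at most $M/n$ messages, and the others have average error
probability at most $\e+2/n$. So there is a type $\TT$ with
$M'\geq M2^{-L\gamma}/n$ messages whose average error probability is at most
$\e+2/n$. From now on we use only these messages.

Write $Q_{i,a}\equiv Q_{i,a,T_i}$ and define
\[
 Q(\sigma,\yy)\equiv S^{-L}\prod_{i=1}^LQ_{i,a_i}(\yy_i),\qquad
 \iota\equiv\sum_{i=1}^L\log\frac{V_{i,a_i}(\yy_i|\xx_i)}{Q_{i,a_i}(\yy_i)} .
\]
The function $Q$ is a probability distribution. Put
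$\tau\equiv\log M'-L\log S-\log n$. If $\iota\leq\tau$, then
(\ref{eq:factor}) gives $P_{\xx}(\sigma,\yy)\leq(M'/n)\,Q(\sigma,\yy)$. The
decoding sets are disjoint. Hence the probability that decoding is correct
and $\iota\leq\tau$, averaged over the $M'$ messages, is at most $1/n$.

Given $\xx$ and $\sigma$, the terms of $\iota$ are independent. By
Lemma~\ref{lem:types} and (\ref{eq:moment}), $\iota$ has mean at most
$F_{\TT}(\sigma)+L\gamma$ and variance at most $3Lb^2=O(n\log n)$. It
therefore exceeds $F_{\TT}(\sigma)+L\gamma+n^{2/3}$ with probability $o(1)$.
With $\lambda\equiv\tau-L\gamma-n^{2/3}$, we obtain
\begin{align*}
 1-\e-\frac2n&\leq\max_{\xx\text{ of type }\TT}P_{\xx}(F_{\TT}\geq\lambda)+o(1)\\
 &\leq P_{\TT}\bigl(F_{\TT}\geq\lambda-2nB^{-1/4}\bigr)+o(1),
\end{align*}
where the second inequality is Lemma~\ref{lem:transfer}. Since
$L\gamma=O(n/B)$ and $L\log S=o(n)$, we have
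$\lambda-2nB^{-1/4}\geq\log M-o(n)$. This proves the theorem. \finish

\subsection{Proof of Theorem~\ref{thm:direct}}
\label{sec:proof-direct}

We have $Jk/n=R-\delta/2-o(1)$, and the outer code loses at most
$\kappa\log q=\delta/4$ of this rate. The rate is thus at least $R-\delta$
for large $n$. Each of the $J$ groups has two tables of $2^{O(\ell)}$ bits,
and each table is read once. This gives the bounds on size and time.

Fix a message. Whatever the groups are, the transmitted segments are
independent and uniform on the $T_i$. So the path has its law under
$P_{\TT}$, and it is independent of the groups. Call a path \emph{regular} if
$\op_i(a_i)\geq n^{-2}$ for all $i$. Then
\begin{equation}
 P_{\TT}(\sigma\text{ is not regular})\leq LSn^{-2}=o(1).
 \label{eq:regular}
\end{equation}

Condition on a regular path $\sigma$. By (\ref{eq:factor}), the pairs
$(\xx_i,\yy_i)$ are independent. The law of the $i$-th pair has density
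$p_i(a_i|\xx_i)/\op_i(a_i)$ with respect to
\[
 \nu_i(\xx_i,\yy_i)\equiv\frac{V_{i,a_i}(\yy_i|\xx_i)}{|T_i|},\qquad\xx_i\in T_i .
\]
Since the members of $T_i$ are similar,
\begin{equation}
 \frac1{1+\eta}\leq\frac{p_i(a_i|\xx_i)}{\op_i(a_i)}\leq1+\eta .
 \label{eq:tilt}
\end{equation}
Put $\iota_i\equiv\log[V_{i,a_i}(\yy_i|\xx_i)/\oV_{i,a_i}(\yy_i)]$. Under
$\nu_i$, its mean is $I_{i,a_i}(T_i)\in[0,b]$, and its second moment is at
most $3b^2$ by (\ref{eq:moment}).

Assume now that $F_{\TT}(\sigma)\geq nR$, and consider one group $G$. It is a
uniformly random set of $g$ segments. The transmitted string is accepted if
$\sum_{i\in G}\iota_i>k'$. When the pairs have the laws $\nu_i$, this sum has
mean
\[
 gF_{\TT}(\sigma)/L\geq g\ell R .
\]
Its variance is at most $3gb^2+gb^2$, where the second term comes from the
choice of $G$ by sampling without replacement. For large $n$ we have
$g\ell R-k'\geq g\ell\delta/5$. By Chebyshev's inequality, (\ref{eq:tilt})
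and (\ref{eq:code}), the transmitted string is rejected with probability at
most
\[
 (1+\eta)^g\,\frac{4gb^2}{(g\ell\delta/5)^2}
 =(1+\eta)^g\,\frac{400(\log q)^2}{g\delta^2}\leq\frac\beta2+o(1).
\]

Every other inner word of $G$ is independent of the path and the output. For
fixed outputs and fixed pairs $a_i$, the left side of (\ref{eq:test}) has
mean $\prod_{i\in G}\oV_{i,a_i}(\yy_i)$. By Markov's inequality, some wrong
string is accepted with probability at most
\[
 2^kS^{2g}2^{-k'}\leq S^{2g}2^{-g\ell\delta/4}=o(1).
\]
Say that $G$ \emph{fails} if either of these two events occurs. For large $n$,
this has probability at most $\beta$.

Given $\sigma$ and the groups, the failures are independent, and the
probability that a group fails is a function of its set of segments. The
joint law of two distinct groups is within total variation distance $g^2/L$
of that of two independent random sets. The fraction of failed groups
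therefore has variance at most $1/J+g^2/L=o(1)$. With probability $1-o(1)$,
this fraction is at most $2\beta$, and then the outer decoder recovers the
message. Together with (\ref{eq:regular}), this proves the theorem. \finish

\subsection{Proof of Corollary~\ref{cor:main}}
\label{sec:proof-main}

We may assume $\delta<1$. Put $R\equiv\frac1n\log M^*(n,\e_n)-\delta_n$.
Theorem~\ref{thm:converse} gives a type with
$P_{\TT}(F_{\TT}<nR)\leq\e_n+\delta_n$. For large $n$ this is less than $1$,
which forces $R\leq\log q$.

If $R\leq\delta/2$, a code with one message suffices. Otherwise apply
Theorem~\ref{thm:direct} with $\delta/2$ in place of $\delta$, and fix random
choices for which the error probability is at most its mean. For the last
assertion, let $\e_n$ be the error probabilities of a code sequence whose
rate approaches $C_\e(\WW)$ to within $\delta$. \finish

\subsection{Proof of Theorem~\ref{thm:blocks}(a)}
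\label{sec:proof-a}

There is nothing to prove if $C(\WW)=0$. Let $0<R<R'<C(\WW)$. By
Theorem~\ref{thm:converse}, there are types $\TT=\TT_n$ with
$P_{\TT}(F_{\TT}<nR')\to0$. Let $X^n$ be the input under $P_{\TT}$. This
defines an $\ell$-block source. Let $\A$ be the set of pairs $(\xx,\yy)$ for
which some path satisfies
\[
 \prod_{i=1}^LV_{i,a_i}(\yy_i|\xx_i)>2^{nR}\prod_{i=1}^L\oV_{i,a_i}(\yy_i).
\]

Condition on a regular path with $F_{\TT}\geq nR'$. By (\ref{eq:moment}) and
(\ref{eq:tilt}), the sum $\sum_i\iota_i$ has mean at least
$nR'-2\eta bL=nR'-o(n)$ and variance at most $6Lb^2=o(n^2)$. In view of
(\ref{eq:regular}), we have $\mu_{X^nY^n}(\A)\to1$.

On the other hand, Markov's inequality and a union bound over the paths give
$[\mu_{X^n}\times\mu_{Y^n}](\A)\leq S^L2^{-nR}$. With
$\tau\equiv nR-L\log S-\log n$, it follows that
\[
 P\left(\log\frac{\mu_{Y^n|X^n}(Y^n|X^n)}{\mu_{Y^n}(Y^n)}\leq\tau\right)
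 \leq\mu_{X^nY^n}(\A^c)+2^\tau S^L2^{-nR}\to0 .
\]
Since $\tau/n\to R$, we have $\uI(\XX;\YY)\geq R$. \finish

\subsection{Proof of Theorem~\ref{thm:blocks}(b)}
\label{sec:proof-b}

It suffices to define the channel for large $n$. Put
\[
 m\equiv\lfloor\tfrac14\log\log n\rfloor,\qquad k\equiv\lceil\log n\rceil,
 \qquad\rho\equiv\lfloor n/(2mk)\rfloor .
\]
The symbol $k$ is local to this proof. The input is cut into $\rho$
\emph{runs}, followed by fewer than $2mk$ further symbols. A run consists of
$k$ \emph{frames}, and a frame consists of two halves $u,v\in\{0,1\}^m$. Write
$\langle u\rangle\equiv\sum_{j=1}^mu_j2^{-j}$.

The channel has four registers $z_1,\dots,z_4$, which are empty at the start
of a frame. At each position of $u$, each of $z_1,z_2$ that is still empty
copies the current bit with probability $1/2$, independently. The registers
$z_3,z_4$ do the same on $v$. An empty register counts as $0$ at the end of
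the frame. The registers are then independent bits, with means
$\langle u\rangle,\langle u\rangle,\langle v\rangle,\langle v\rangle$. At the
end of the frame, the channel tosses a coin that shows heads with probability
$[1+(z_1-z_3)(z_2-z_4)]/2$. Given the input, heads thus has probability
\[
 \frac{1+(\langle u\rangle-\langle v\rangle)^2}2 .
\]
This equals $1/2$ if $u=v$, and it is at least $(1+4^{-m})/2$ otherwise.

If all $k$ coins of a run show heads, the channel enters a trap and stays
there. The output is the input until the trap is entered, and it is $0$
afterwards. The four registers, one flag for the run, and the trap need
$3^4\cdot2+1=163$ states.

If $u=v$ in every frame, the trap is entered with probability at most
$\rho2^{-k}\to0$. These inputs carry $mk\rho=n/2-o(n)$ bits, so
$C(\WW)\geq1/2$.

Now let $\XX$ be an $\ell$-block source with $\ell=o(m)$, and fix $c\in(0,1)$.
Let $N\equiv k\rho$ be the number of frames, and let $e_j$ be the probability
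that the halves $u,v$ of frame $j$ differ. At most one block meets both
halves, so $I(u;v)\leq2\ell$. By Fano's inequality,
\[
 H(u,v)=H(u|v)+H(v|u)+I(u;v)\leq2+2me_j+2\ell .
\]
Let $t$ be the last position of the first run at whose end the accumulated
sum of the $e_j$ is at least $cN$. If there is no such run, let $t\equiv n$.
In both cases, the first $t$ input symbols $X_1^t$ satisfy
\begin{equation}
 H(X_1^t)\leq N(2+2\ell)+2m(cN+k)+2mk\leq cn+o(n). \label{eq:low}
\end{equation}

Suppose that such a run exists. Frames that are not adjacent are independent,
so the number of frames up to $t$ with unequal halves has variance at most
$3N$. With probability $1-o(1)$, this number is at least $cN/2$. In that case
at least $c\rho/4$ of the runs up to $t$ contain at least $ck/4$ such frames
each. Given the input, the runs test independently. The sum of their
probabilities of showing only heads is at least
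\[
 \frac{c\rho}4\,2^{-k}(1+4^{-m})^{ck/4}
 \geq\frac c{32mk}\,2^{(c/4)\sqrt{\log n}}\to\infty ,
\]
where we used $4^m\leq\sqrt{\log n}$. So the trap is entered by time $t$ with
probability $1-o(1)$.

In both cases, therefore, $Y^n$ is determined by $X_1^t$ and the time of
entering the trap, with probability $1-o(1)$. By (\ref{eq:low}) and Markov's
inequality, $X_1^t$ lies with probability at least $2/3-o(1)$ in the set of
words of probability at least $2^{-3cn}$. Hence $Y^n$ lies with probability
at least $1/2$ in a set of at most $(n+1)2^{3cn}$ words. This implies
\[
 P\left(\log\frac1{\mu_{Y^n}(Y^n)}\leq4cn\right)\geq\frac12-o(1).
\]
The information density is at most $\log[1/\mu_{Y^n}(Y^n)]$, so
$\uI(\XX;\YY)\leq4c$. Since $c$ is arbitrary, $\uI(\XX;\YY)=0$. \finish

\subsection{Proof of Theorem~\ref{thm:design}}
\label{sec:proof-design}

A segment has $2^{O(\ell)}=n^{o(1)}$ inputs and outputs. The procedure of
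Section~\ref{sec:proof-types} needs each $d_a(\xx)$ only to within $1/2$, so
\textsf{Step 1} takes polynomial time. The vectors of \textsf{Step 2} have the
constant dimension $S(A+1)$, and so $|\D_i|\leq(n^2+1)^{S(A+1)}$. The tables
of \textsf{Step 4} have $n^{1+o(1)}$ entries, each of which is computed
directly from (\ref{eq:test}). The total time is polynomial.

Every sequence of types produces a vector of $\D_L$ through the rounded
recursion. Stochastic matrices do not increase $\ell_1$ distances, so this
vector is within $O(1/n)$ of the true final law of the state and the counter.
By the choice of $A$, the error term in (\ref{eq:counter}) is at most
$\alpha$. The level $0$ always qualifies in \textsf{Step 3}.

Put $\lambda^*\equiv\log M^*(n,\e)-n\delta_n$. By
Theorem~\ref{thm:converse}, some type has
$P_{\TT}(F_{\TT}\geq\lambda^*)\geq1-\e-\delta_n$. This is positive for large
$n$, so $\lambda^*\leq n\log q$. By (\ref{eq:counter}), every nonnegative
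multiple of $\alpha n$ not exceeding $\lambda^*$ qualifies when $n$ is large.
The selected level therefore satisfies
\[
 \lambda\geq\log M^*(n,\e)-2\alpha n .
\]
For the selected type, the other inequality of (\ref{eq:counter}) gives
\[
 P_{\TT}(F_{\TT}\geq\lambda-2\alpha n)\geq1-\e-3\alpha-o(1).
\]
If $R\leq\alpha$, then $\frac1n\log M^*(n,\e)\leq5\alpha=\delta$, and one
message is enough. Otherwise Theorem~\ref{thm:direct} gives a rate of at least
$\lambda/n-3\alpha\geq\frac1n\log M^*(n,\e)-\delta$. It also gives a mean error
probability of at most $\e+3\alpha+o(1)\leq\e+\delta$. \finish

\appendix[Proof of Lemma~\ref{lem:variation}]

The argument follows the collision and random restriction method
of~\cite{BV10,S13}. The first step, which resamples the transitions, reduces
general matrices to fair coins without adding states.

Let $\Gamma_w$ be the supremum of the sum in the lemma over all chains with at
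most $w$ states and at most $n$ steps, and over all $f$ with values in
$[0,1]$. Clearly $\Gamma_1=0$. Put $K\equiv\lceil2\log n\rceil+1$. We prove
that
\begin{equation}
 \Gamma_w\leq2K(\Gamma_{w-1}+2). \label{eq:rec}
\end{equation}
This gives $\Gamma_w+4\leq2K(\Gamma_{w-1}+4)$, and hence
$\Gamma_w\leq4(2K)^{w-1}\leq(6\log n)^w$.

For each $t$ and each state $s$, draw two independent successors from
$P_t(s,\cdot)$. Name them $g_t^+(s)$ and $g_t^-(s)$ so that
$v_t(g_t^+(s))\geq v_t(g_t^-(s))$. Let $\xi_1,\dots,\xi_N$ be independent
uniform signs, and put $Z_t\equiv g_t^{\xi_t}(Z_{t-1})$. A fair choice between
the two successors has law $P_t(s,\cdot)$, so $Z$ is the given chain. Define
\[
 D_t\equiv v_t(g_t^+(Z_{t-1}))-v_t(g_t^-(Z_{t-1}))\geq0 .
\]
Jensen's inequality gives $E|v_t(Z_t)-v_{t-1}(Z_{t-1})|\leq ED_t$.

Call $t$ \emph{active} if at least one of the maps $g_t^+,g_t^-$ is not
injective. If $t$ is not active, both maps are permutations. The nonnegative
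numbers $v_t(g_t^+(s))-v_t(g_t^-(s))$ then sum to zero over $s$, so $D_t=0$.
Given the maps and signs up to time $t$, the mean of $f(Z_N)$ is $v_t(Z_t)$.
Therefore $ED_t=2E[\chi(t\text{ is active})\,\xi_tf(Z_N)]$, and the sum in the
lemma is at most
\begin{equation}
 2E\sum_{t\text{ active}}\xi_tf(Z_N). \label{eq:active}
\end{equation}

Fix all the maps. List the active times in increasing order, and divide them
into $K$ classes according to their rank modulo $K$. Consider a nonempty class
$t_1<\dots<t_r$, and reveal the signs at all times outside it. Between $t_j$
and $t_{j+1}$ there are $K-1$ active times, and each of them selects a
non-injective map with probability at least $1/2$. So, with probability at
least $1-n2^{-(K-1)}\geq1-1/n$, every one of these gaps contains a
non-injective map.

Suppose that this happens. The variables $Z'_j\equiv Z_{t_j-1}$, for
$j=1,\dots,r$, form a Markov chain driven by the signs of the class. Its first
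state is determined by what has been revealed. Each later state lies in the
image of the composition of the maps in a gap, which has at most $w-1$
elements. Let $v'_j(Z'_j)$ be the conditional mean of $f(Z_N)$ given $Z'_j$.
With the maps and the revealed signs held fixed, we have for $j<r$
\[
 E[\xi_{t_j}f(Z_N)]
 =E\bigl[\xi_{t_j}\bigl(v'_{j+1}(Z'_{j+1})-v'_j(Z'_j)\bigr)\bigr]
 \leq E\,|v'_{j+1}(Z'_{j+1})-v'_j(Z'_j)| .
\]
These terms sum to at most $\Gamma_{w-1}$, and the term with $j=r$ is at
most $1$.

On the exceptional event, of probability at most $1/n$, the class contributes
at most $n$. Each class thus contributes at most $\Gamma_{w-1}+2$ to the
expectation in (\ref{eq:active}). Summing over the $K$ classes proves
(\ref{eq:rec}). \finish

\end{document}
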